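\documentclass{DISproc}
\usepackage{amsmath}

\begin{document}
\title{Heavy-quark Wilson coefficients for PDF fits near threshold:\\
$F_L$ at NNLO, $F_2$ and $F_L$ at N$^3$LO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the threshold expansion of the massive gluon Wilson coefficients used in
fixed-flavor number analyses of deep-inelastic scattering. A longitudinal photon is shown
to produce no $S$-wave heavy-quark pair at leading power, at any order in $\alpha_s$.
We derive the resulting soft and Coulomb resummation for $F_L$ and all its
threshold-enhanced terms at next-to-next-to-leading order (NNLO), for any $Q^2/m^2$.
At N$^3$LO, i.e. $O(\alpha_s^4)$, we obtain for both $F_2$ and $F_L$ all terms more singular
than $1/\beta$ and the four highest logarithms of the heavy-quark velocity $\beta$.
The NNLO result is also given in the running-mass scheme. No new fit is performed.
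\end{abstract}

\noindent
The small-$x$ gluon distribution is constrained to a large extent by charm production in
deep-inelastic scattering (DIS) and by the longitudinal structure function $F_L$. The ABM11
determination of the parton distribution functions (PDFs) and of $\alpha_s$~\cite{ABM11},
like its successor~\cite{ABMP16}, treats heavy quarks in the fixed-flavor number scheme with
$\overline{MS}$ masses~\cite{AM}. The accuracy of this treatment is limited by the massive
neutral-current Wilson coefficients. These are known exactly at NLO~\cite{LRSN,HS}, while at
NNLO, by which we mean $O(\alpha_s^3)$, they have to be assembled from limiting cases.
The limit $Q^2\gg m^2$ is now complete~\cite{Ablinger}. Near the production threshold all
enhanced NNLO terms for $F_2$ were found in Ref.~\cite{KLMV}, following Ref.~\cite{LM}.
A first $O(\alpha_s^3)$ approximation for $F_L$, which includes a threshold ingredient, has
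appeared recently~\cite{BBL}.

Here we treat $F_L$ as the $P$-wave process that it is, and carry the expansion of both
structure functions one order further. The framework is that of
Refs.~\cite{BFS,FSW,PS}, developed for hadron colliders. To our knowledge the $P$-wave potential
terms for $F_L$, its resummed form, and the $O(\alpha_s^4)$ terms for $F_2$ and $F_L$ are new.
The purely soft NNLO logarithms follow from a known exponent. We claim no priority for them and
make no term-by-term comparison with Ref.~\cite{BBL}. What is improved is the theory input of the
fits. We do not obtain new PDFs or a new value of $\alpha_s$.

We consider photon exchange, $n_f$ light flavors, and final states that contain the heavy pair.
With $f_g(x)=xg(x)$ the gluon contribution to $F_k$, $k=2,L$, is
\begin{equation}
F_k^h=\frac{\alpha_s e_h^2Q^2}{4\pi^2m^2}\int\frac{dz}{z}\,f_g\Big(\frac xz\Big)\,c_k,
\qquad
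c_k=c_k^{(0)}\Big(1+\sum_{n\ge1}a_s^nR_n\Big),
\end{equation}
where $a_s=\alpha_s(\mu)/4\pi$ and $\mu=\mu_R=\mu_F$. Until further notice $m$ is the pole mass.
We set $s=Q^2(1/z-1)$, $\xi=Q^2/m^2$, $\beta^2=1-\rho=1-4m^2/s$, and let $\beta\to0$ at fixed
$\xi$. The Born terms behave as
\begin{equation}
c_2^{(0)}\simeq\frac{\pi T_F\,\beta}{1+\xi/4},\qquad
c_L^{(0)}\simeq\frac{2\pi T_F\,\xi\,\beta^3}{3(1+\xi/4)^3},
\end{equation}
that is, as $\beta^{2\ell+1}$ with $\ell=0$ for $F_2$ and $\ell=1$ for $F_L$. We also use
\begin{equation}
C=C_F-\frac{C_A}{2},\quad \alpha_8=C\alpha_s,\quad \kappa=\frac{\alpha_8}{2\beta},\quad
p=m\beta,\quad L=\ln\frac{8m\beta^2}{\mu},
\end{equation}
together with $\beta_0=\frac{11}{3}C_A-\frac23n_f$ and
$\beta_1=\frac{34}{3}C_A^2-\frac{10}{3}C_An_f-2C_Fn_f$.

The quantum numbers of the pair must be established beyond the Born level. A loop-induced
$S$-wave amplitude, if present, would change the leading term $1/\beta^2$ of $R_2$ for $F_L$.
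In $\gamma^*g\to Q\bar Q$ the only color tensor is $T^a$, so the pair is an octet and the
production operator contains the gluon field as a color matrix between the two quark fields.
Under charge conjugation this matrix goes into minus its transpose, and the photon field changes
sign. The quark bilinear therefore has the spin and orbital structure of a $C$-even singlet state,
which excludes $^3S_1$ and $^1P_1$. For a longitudinal photon the angular momentum along the
collision axis is that of the gluon, $J_z=\pm1$, which excludes $^1S_0$ and $^3P_0$.
Hence at every order in $\alpha_s$ the leading states for $F_L$ are $^3P_1$ and $^3P_2$.
For $F_2$ the leading state is $^1S_0$.

The two $P$-wave weights follow from the squared Born amplitude, Eq.~(12) of Ref.~\cite{HS}.
With $s'=s+Q^2$ and $t_1,u_1=-\frac12s'(1\mp\beta\cos\theta)$ it is proportional to
\begin{equation}
\frac{s}{s'}-\frac{m^2s'}{t_1u_1}=\frac{s}{s'}\,
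\frac{\beta^2\sin^2\theta}{1-\beta^2\cos^2\theta}.
\end{equation}
A component with $(\ell_z,S_z)=(0,\pm1)$ would give a term $\beta^2\cos^2\theta$. The state is thus
purely $(\pm1,0)$, and by the Clebsch--Gordan coefficients $J=1$ and $J=2$ each have weight
$1/2$, independently of $\xi$.

At leading power in $\beta$, gluons with energies of order $m\beta^2$ decouple from the potential
and resolve only the total color charge of the pair. The cross section is then a hard factor
times the convolution of a soft function with a potential function. This was shown for $S$ waves in
Ref.~\cite{BFS} and for $P$ waves in Ref.~\cite{FSW}. In Mellin space it reads
\begin{equation}
\label{eq:master}
\int_0^1d\rho\,\rho^{N-1}c_k=H\,e^{G(N)}\int_0^1d\rho\,\rho^{N-1}c_k^{(0)}\,\Phi_\ell ,
\end{equation}
with $H=1+a_sh+\dots$ independent of $N$. For $F_L$ a sum over $J=1,2$ is implied. To the
accuracy reached below only the $J$-average of each correction enters.

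There are no corrections to Eq.~(\ref{eq:master}) linear in $\beta$. To see this, note that the
relative momentum and distance scale as $m\beta$ and $1/(m\beta)$, while soft momenta and fields
scale as $m\beta^2$. Every correction of relative order $\beta$ to the amplitude is therefore odd under
inversion of the relative coordinate. Examples are the chromoelectric dipole vertex, the $D$ wave,
and the emission of an $S$-wave pair with a soft gluon in $F_L$. The Coulomb interaction conserves
orbital parity, so the interference with the leading amplitude vanishes after angular integration.
The remaining corrections are of relative order $\beta^2$ at fixed $\kappa$. Those of order
$\beta^2\kappa^2$ and $\beta^2\kappa^3$ contain a single logarithm from the non-Coulomb potentials,
which we include in $\Phi_\ell$. The others affect $R_2$ only at $O(1)$, and $R_3$ only at
$O(1/\beta)$ without logarithms and at $O(L^2)$, cf. the classification in Ref.~\cite{PS}.

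The soft exponent depends only on the color charges and is common to $F_2$ and $F_L$.
It is given by~\cite{KLMV}
\begin{equation}
G=\int_0^1dt\,\frac{t^{N-1}-1}{1-t}\bigg\{\int_{\mu^2}^{4m^2(1-t)^2}\frac{dq^2}{q^2}A(a_s(q^2))
+D\big(a_s(4m^2(1-t)^2)\big)\bigg\},
\end{equation}
where $A=4C_A(a_s+Ka_s^2+\dots)$, $D=-4C_A[a_s+(B-2\zeta_2\beta_0)a_s^2+\dots]$ and
\begin{equation}
K=\Big(\frac{67}{9}-2\zeta_2\Big)C_A-\frac{10}{9}n_f,\qquad
B=\Big(\frac{547}{27}-2\zeta_2-5\zeta_3\Big)C_A-\frac{94}{27}n_f .
\end{equation}
At each order the curly bracket is a polynomial $\mathcal F(X)$ in $X=\ln[4m^2(1-t)^2/\mu^2]$.
With $\Lambda=\ln(Ne^{\gamma_E}\mu/2m)$ its large-$N$ transform is
$\frac12\int^{-2\Lambda}dX\,[1+2\zeta_2\partial_X^2+O(\partial_X^3)]\mathcal F$, up to a constant that
we absorb in $H$. This gives $G=\sum_n a_s^nG_n$ with
\begin{align}
G_1&=4C_A(\Lambda^2+\Lambda),\qquad
G_2=4C_A\big[\tfrac23\beta_0\Lambda^3+(K+\beta_0)\Lambda^2+B\Lambda\big],\nonumber\\
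G_3&=\tfrac83C_A\big[\beta_0^2\Lambda^4+(\beta_1+2K\beta_0+2\beta_0^2)\Lambda^3\big]+O(\Lambda^2).
\end{align}
Write $He^G=1+\sum_na_s^nW_n$. Then $W_1=h+G_1$, $W_2=\frac12W_1^2+G_2+O(1)$ and
$W_3=\frac16W_1^3+W_1G_2+G_3+O(\Lambda^2)$.

A term $(\beta^2)^{\nu-1}$ has the moments $\Gamma(\nu)N^{-\nu}$ at large $N$. Multiplying these by a
polynomial $W(\Lambda)$ turns the term into $(\beta^2)^{\nu-1}\langle W\rangle_\nu$, where
\begin{equation}
\langle e^{\tau\Lambda}\rangle_\nu=\frac{\Gamma(\nu)}{\Gamma(\nu-\tau)}
\Big(\frac{e^{\gamma_E}\mu}{2m\beta^2}\Big)^{\tau}.
\end{equation}
An additional factor $\ln\beta^2$ is generated by $\partial_\nu$. The first three cumulants of
$\Lambda$ are $w=-L+\psi(\nu)+\gamma_E+2\ln2$, $-\psi'(\nu)$ and $\psi''(\nu)$. Consequently
\begin{align}
U_\nu\equiv\langle W_1\rangle_\nu&=h+4C_A(w^2+w-\psi'),\nonumber\\
\langle W_2\rangle_\nu&=\tfrac12U_\nu^2+V_\nu+O(1),\label{eq:W}\\
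\langle W_3\rangle_\nu&=\tfrac16U_\nu^3+U_\nu V_\nu+G_3(w)
+\big(\tfrac{256}{3}C_A^3\psi''-64C_A^2\beta_0\psi'\big)w^3+O(L^2),\nonumber
\end{align}
with
\begin{equation}
V_\nu=G_2(w)-8C_A\beta_0\psi'w+32C_A^2\big[\psi''\,(w+\tfrac12)-\psi'\,(w+\tfrac12)^2\big].
\end{equation}

We turn to the potential function. The Coulomb potential in momentum space is
\begin{equation}
-\frac{4\pi\alpha_8}{q^2}\Big\{1+a_s(a_1+\beta_0L_q)
+a_s^2\big[\beta_0^2L_q^2+(2a_1\beta_0+\beta_1)L_q+a_2\big]+\dots\Big\},
\end{equation}
where $L_q=\ln(\mu^2/q^2)$ and $a_1=\frac{31}{9}C_A-\frac{10}{9}n_f$. The constant $a_2$ will not be
needed. The potential multiplies the rate by $|f_\ell|^{-2}$, where the Jost function $f_\ell$ equals
the Fredholm determinant of the radial equation~\cite{JP}. Screening at large distances, which
this definition requires, drops out of $|f_\ell|$ when it is removed. Related results for
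color-singlet $P$ waves are given in Refs.~\cite{CKS,BPR}.

The first-order term of $\ln|f_\ell|^{-2}$ for a potential $v(r)$ is
$-(2m/p)\int dr\,v\,\hat\jmath_\ell\hat n_\ell$. At $y=pr$ the products of Riccati--Bessel functions are
\[
\hat\jmath_0\hat n_0=\tfrac12\sin2y,\qquad
\hat\jmath_1\hat n_1=\tfrac12(y^{-2}-1)\sin2y-y^{-1}\cos2y .
\]
The potential $-(4\pi\alpha_8/q^2)(\mu^2/q^2)^u$ corresponds to
$v=-(\alpha_8/r)(\mu r/2)^{2u}\,\Gamma(\frac12-u)/[\sqrt\pi\,\Gamma(1+u)]$. The Mellin transforms of
sine and cosine then give, for $|u|<\frac12$ and $\ell=0,1$, the first-order term
\begin{equation}
\label{eq:first}
\pi\kappa\,\Big(\frac{\mu^2}{4p^2}\Big)^{u}\,\frac{\tan\pi u}{\pi u}\,\Big(\frac{1+u}{1-u}\Big)^{\ell}.
\end{equation}
Derivatives at $u=0$ show that $L_q$ is replaced by $Y$, and $L_q^2$ by $Y^2+2\pi^2/3$. Here and below
\begin{equation}
Y=\ln\frac{\mu^2}{4p^2}+2\ell,\qquad P=a_1+\beta_0Y .
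\end{equation}

The higher orders follow from the spectrum of the Coulomb kernel. At energy $-k^2/m$ its
eigenvalues are $-\lambda/n$, with $\lambda=m\alpha_8/2k$ and $n>\ell$. The eigenfunctions contain the
Laguerre polynomials $L^{2\ell+1}_{n-\ell-1}(2kr)$. Differentiating their norm with respect to the upper
index shows that the diagonal element of $\ln(2kr)$ is $\psi(n+\ell+1)$. The one-loop potential is
$-(\alpha_8/r)\,a_s[a_1+2\beta_0\ln(\mu re^{\gamma_E})]$, so the part of $\ln f_\ell$ beyond first order is
\begin{equation}
\sum_{n>\ell}\bigg\{\ln\Big(1-\frac\lambda n\Big)+\frac\lambda n
-\frac{a_s\lambda^2}{n(n-\lambda)}\Big[a_1+2\beta_0\Big(\ln\frac{\mu}{2k}+S_1(n+\ell)\Big)\Big]\bigg\},
\end{equation}
where $S_1$ is the harmonic sum. Continuing to $k=-ip$, $\lambda=i\kappa$ and adding
Eq.~(\ref{eq:first}), we obtain $|f_\ell|^{-2}=Z_\ell(1+a_s\Delta_\ell+\dots)$ to all orders in $\kappa$:
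\begin{align}
Z_\ell&=\frac{2\pi\kappa\,(1+\kappa^2)^\ell}{1-e^{-2\pi\kappa}},\label{eq:Z}\\
\Delta_\ell&=\pi\kappa P-2\kappa^2\sum_{n>\ell}
\frac{P+2\beta_0[S_1(n+\ell)-\ell]-\pi\beta_0\kappa/n}{n^2+\kappa^2}.\label{eq:Delta}
\end{align}
As a check, for $\kappa\to-\infty$ Eq.~(\ref{eq:Delta}) tends to
$-2\pi|\kappa|\{a_1+2\beta_0[\ln(\mu|\kappa|/2p)+\gamma_E]\}$ for both values of $\ell$. This is the
change of the WKB tunneling exponent caused by the one-loop potential. For the expansion in
$\kappa$ we use $\sum_{n>\ell}n^{-2}=\zeta_2-\ell$ and
$\sum_{n>\ell}[S_1(n+\ell)-\ell]/n^2=2\zeta_3-\frac32\ell$, which give
\begin{align}
Z_\ell&=1+\pi\kappa+\big(\tfrac{\pi^2}{3}+\ell\big)\kappa^2+\ell\pi\kappa^3+\dots,\nonumber\\
Z_\ell\Delta_\ell&=\pi\kappa P+\kappa^2\big[2\big(\tfrac{\pi^2}{3}+\ell\big)P-\beta_0(8\zeta_3-6\ell)\big]+\dots
\end{align}

The expansion of the moments in Eq.~(\ref{eq:master}) also contains a contact term, as pointed
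out in Ref.~\cite{BRF}. Its coefficient is the analytically regularized integral of
$\beta^{2\ell+1}Z_\ell$ over $\beta^2$, which scales as $\alpha_8^{2\ell+3}$. Through N$^3$LO it is thus
present only in $F_2$. Since $\alpha_8<0$, there are no bound states and
\begin{equation}
\int_0^\infty d\beta^2\,\beta Z_0=2\pi^3|\alpha_8|^3\lim_{\sigma\to-2}\Gamma(\sigma)\zeta(\sigma)
=\frac{\pi}{4}\zeta_3\alpha_8^3 .
\end{equation}

It remains to find the non-Coulomb logarithm. For an octet pair the relativistic corrections to
$H_0={\bf p}^2/m-\alpha_8/r$ are the Fourier transforms of Eqs.~(2.26) and (2.27) of Ref.~\cite{BPSW},
together with the kinetic correction. Omitting contact terms, which vanish on $P$ waves, they are
\begin{equation}
\delta H=-\frac{{\bf p}^4}{4m^3}-\frac{\alpha_8}{2m^2}\Big\{\frac1r,{\bf p}^2\Big\}
+\frac{\alpha_8(\alpha_8-2C_A\alpha_s)}{4mr^2}+\frac{\alpha_8\,\chi}{4m^2r^3}.
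\end{equation}
Here $\chi=6\,\boldsymbol\ell\cdot{\bf S}+S_{12}$, with $S_{12}$ the tensor operator. Its diagonal
elements are $-16,\,-4,\,28/5$ for $^3P_0,\,{}^3P_1,\,{}^3P_2$. The $F$ wave admixed by $S_{12}$ does not
interfere with the $P$ wave in the total rate.

In the first two terms we substitute ${\bf p}^2=m(H_0+\alpha_8/r)$. Pieces with a factor $H_0-E$ on the
left change the wave function only by powers of $r$, and pieces proportional to $E$ only rescale the
parameters of the Coulomb problem. What is left of these two terms is $-5\alpha_8^2/(4mr^2)$.
Thus $\delta H$ acts as $b_2/r^2+b_3/r^3$, with
\[
mb_2=-\alpha_8^2-\tfrac12C_A\alpha_s\alpha_8,\qquad m^2b_3=\tfrac14\alpha_8\chi .
\]
The unperturbed radial solution is $r^2(1-m\alpha_8r/4+\dots)$. Matching powers of $r$ in the
first-order equation gives the correction $-\frac12mb_3\,r+\delta_J\,r^2\ln r+\dots$, where
\begin{equation}
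\label{eq:deltaJ}
\delta_J=\frac{mb_2}{3}+\frac{m^2\alpha_8b_3}{12}=-\alpha_s^2C\Big(e_JC+\frac{C_A}{6}\Big),\qquad
e_{0,1,2}=\frac23,\ \frac5{12},\ \frac{13}{60}.
\end{equation}
For $C\to C_F$ these are the known color-singlet anomalous dimensions~\cite{HRF}. The octet
anomalous dimensions for $J=0,2$ were first obtained from two-loop real-photon form factors in
Ref.~\cite{Ozcelik}.

Order by order in $\kappa$ the only scale of the wave function is $p$, and the pair is produced at
$r\sim1/m$. The rate therefore acquires the factor $1+2\delta_J\ln\beta$. Averaging over $J=1,2$ gives
$1+a_s^2\gamma_1\ln\beta$. With the $S$-wave coefficient $\gamma_0$ of Refs.~\cite{BCFMS,KLMV},
\begin{equation}
\label{eq:Phi}
\gamma_0=-32\pi^2CC_F,\qquad \gamma_1=-\frac{8\pi^2}{15}\,C\,(19C+10C_A),
\end{equation}
and the potential function is
\begin{equation}
\label{eq:Phi2}
\Phi_\ell=Z_\ell\big[1+a_s\Delta_\ell+a_s^2\gamma_\ell\ln\beta\big]+a_s^2\,\pi\kappa\,(P^2+\beta_1Y)+\dots
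\end{equation}
Equations~(\ref{eq:master}) and (\ref{eq:Phi2}) sum the soft logarithms to next-to-next-to-leading
logarithmic accuracy, together with all terms $\kappa^n$, $a_s\kappa^n$ and $a_s^2\kappa^n\ln\beta$ that
arise from the potentials kept in the square bracket. Higher powers of the non-Coulomb logarithm are
not summed.

The fixed-order results follow by inserting Eq.~(\ref{eq:W}), with $\nu=\ell+\frac32$ lowered by $\frac12$
for each power of $1/\beta$. At NLO $R_1=2\pi^2C/\beta+U_\nu$, that is,
\begin{equation}
\label{eq:NLO}
R_1=\frac{2\pi^2C}{\beta}+4C_A\Big[L^2-\Big(5+\frac{4\ell}{3}\Big)L\Big]+r+O(\beta).
\end{equation}
The constant $r(\xi,\mu)$ is the only process-dependent input. It is fixed by the exact NLO result,
and it determines $h$ through
\[
h=r-4C_A(10-3\zeta_2)\quad (F_2),\qquad h=r-4C_A\big(\tfrac{128}{9}-3\zeta_2\big)\quad (F_L).
\]
For $F_2$ and $\mu=m$ it is the function $c_0(\xi)$ of Ref.~\cite{KLMV}. For $F_L$ and $\mu=m$ it is
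obtained by subtracting $C_A(36\ln^22-76\ln2)$ from the constant term of $R_1$ written in powers of
$\ln\beta$. The analytic NLO threshold constants are listed in Appendix~B of Ref.~\cite{HS}.

At NNLO we have
\begin{equation}
\label{eq:R2}
R_2=\frac{4\pi^2C^2}{\beta^2}\Big(\frac{\pi^2}{3}+\ell\Big)+\frac{2\pi^2C}{\beta}\big(U_{\nu-1/2}+P\big)
+\langle W_2\rangle_\nu+\gamma_\ell\ln\beta+O(1).
\end{equation}
For $\ell=0$ this reproduces all scale-independent terms of Eq.~(3.18) in Ref.~\cite{KLMV}.
For $F_L$ we insert $\psi(\frac52)+\gamma_E=\frac83-2\ln2$, $\psi'(\frac52)=3\zeta_2-\frac{40}{9}$ and
$\psi''(\frac52)=\frac{448}{27}-14\zeta_3$. With $L'=L-2\ln2$ the result is
\begin{align}
R_2^{L}={}&\frac{4\pi^2(\pi^2+3)C^2}{3\beta^2}
+\frac{2\pi^2C}{\beta}\Big[4C_A\Big(L'^2-3L'-\frac{101}{9}+2\zeta_2\Big)+r+a_1
+\beta_0\Big(2-\ln\frac{4m^2\beta^2}{\mu^2}\Big)\Big]\nonumber\\
&+8C_A^2L^4+\Big[-\frac{1000}{9}C_A^2+\frac{16}{9}C_An_f\Big]L^3\nonumber\\
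&+\Big[\Big(\frac{5272}{9}-104\zeta_2\Big)C_A^2-\frac{64}{3}C_An_f+4C_Ar\Big]L^2\nonumber\\
&+\Big[\Big(-\frac{56396}{27}+\frac{2240}{3}\zeta_2+468\zeta_3\Big)C_A^2
+\Big(\frac{3064}{27}-16\zeta_2\Big)C_An_f-\frac{76}{3}C_Ar\Big]L\nonumber\\
&-\frac{8\pi^2}{15}C(19C+10C_A)\ln\beta+O(1).\label{eq:main}
\end{align}
This contains every term of $R_2^L$ that grows as $\beta\to0$. The Coulomb factor of $F_2$ cannot be
reused for $F_L$. Doing so would make the leading singularity too small by the factor
$1+3/\pi^2\simeq1.30$ and the non-Coulomb logarithm too large by the factor
$\gamma_0/\gamma_1\simeq2.98$. It would also omit the term $2\beta_0$ in the coefficient of $1/\beta$.

At N$^3$LO the same expansion gives, for both structure functions,
\begin{align}
R_3={}&8\pi^4C^3\Big[\frac{\ell}{\beta^3}+2(1-\ell)\,\zeta_3\frac{\delta(\beta^2)}{\beta}\Big]\nonumber\\
&+\frac{4\pi^2C^2}{\beta^2}\Big[\Big(\frac{\pi^2}{3}+\ell\Big)\big(U_{\nu-1}+2P\big)-\beta_0(8\zeta_3-6\ell)\Big]\nonumber\\
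&+\frac{2\pi^2C}{\beta}\Big[\langle W_2\rangle_{\nu-1/2}+(P-\beta_0\partial_\nu)U_{\nu-1/2}
+P^2+\beta_1Y+\gamma_\ell\ln\beta+O(1)\Big]\nonumber\\
&+\langle W_3\rangle_\nu+\gamma_\ell\,U_\nu\ln\beta+O(L^2).\label{eq:R3}
\end{align}
The factor $1/\beta$ next to the $\delta$-function cancels against the Born term. For $F_L$ the first
line implies that the $O(\alpha_s^4)$ Wilson coefficient tends to a non-zero constant at threshold.
The undetermined terms in Eqs.~(\ref{eq:main}) and (\ref{eq:R3}) require, among other things, the
two-loop hard factor at $Q^2\ne0$. The coefficients for charm production are compared in
Table~\ref{tab:coef}.

\begin{table}[th!]
\renewcommand{\arraystretch}{1.2}
\begin{center}
{\small
\begin{tabular}{|c|c|c|c|}
\hline
Order & Term & $F_2$ & $F_L$\\
\hline
$R_2$ & $1/\beta^2$ & $3.608$ & $4.704$\\
 & $L^2/\beta$ & $-39.48$ & $-39.48$\\
 & $L/\beta$ & $178.5$ & $257.5$\\
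 & $1/\beta$ & $90.75-3.290\,r$ & $-29.67-3.290\,r$\\
 & $L^4$ & $72$ & $72$\\
 & $L^3$ & $-792$ & $-984$\\
 & $L^2$ & $2180.3+12\,r$ & $3540.3+12\,r$\\
 & $L$ & $-181.6-60\,r$ & $-1885.4-76\,r$\\
\hline
$R_3$ & $\delta(\beta^2)/\beta$ & $-8.673$ & $0$\\
 & $1/\beta^3$ & $0$ & $-3.608$\\
 & $L^2/\beta^2$ & $43.29$ & $56.45$\\
 & $L/\beta^2$ & $-108.2$ & $-366.9$\\
 & $1/\beta^2$ & $-432.3+3.608\,r$ & $19.87+4.704\,r$\\
 & $L^4/\beta$ & $-236.9$ & $-236.9$\\
 & $L^3/\beta$ & $2379.4$ & $3326.9$\\
 & $L^2/\beta$ & $-4031.4-39.48\,r$ & $-12367-39.48\,r$\\
 & $L/\beta$ & $-10698+178.5\,r$ & $6940.3+257.5\,r$\\
 & $L^6$ & $288$ & $288$\\
 & $L^5$ & $-5184$ & $-6336$\\
 & $L^4$ & $31132+72\,r$ & $48604+72\,r$\\
 & $L^3$ & $-62551-792\,r$ & $-152314-984\,r$\\
\hline
\end{tabular}
}
\caption{\small Threshold coefficients from Eqs.~(\ref{eq:R2}) and (\ref{eq:R3}) for three colors,
$n_f=3$ and $\mu=m$, so that $L=\ln(8\beta^2)$. In each column $r$ is the NLO constant of that
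structure function, cf. Eq.~(\ref{eq:NLO}). The $R_2$ entries for $F_2$ are those of Ref.~\cite{KLMV}.}
\label{tab:coef}
\end{center}
\end{table}

For use with the running mass we follow Ref.~\cite{AM} and substitute
$m=\overline m(\mu)(1+a_sd_1+a_s^2d_2)$. Here $d_1=C_F[4+3\ln(\mu^2/\overline m^2)]$, and $d_2$ is
given in Ref.~\cite{GBGS}. Write $c_L/m^2=\sum_na_s^nT_n$ at fixed $s$, $Q^2$ and $\mu$. The NNLO
coefficient becomes
\begin{equation}
\label{eq:run}
\overline T_2=\Big[T_2+d_1\,m\partial_mT_1+d_2\,m\partial_mT_0+\tfrac12d_1^2\,m^2\partial_m^2T_0\Big]_{m=\overline m}.
\end{equation}
The added terms involve only the exactly known $T_0$ and $T_1$. Hence Eq.~(\ref{eq:main}) determines
$\overline T_2$ up to $O(\beta^3)$, the same accuracy as in the pole scheme. The functions $T_0$,
$\partial_mT_0$ and $T_1$ all vanish at threshold, so no boundary terms arise. Since
$m\partial_m\simeq-\beta^{-1}\partial_\beta$, the leading behavior is
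\[
\overline T_2/T_0=\frac{3d_1^2}{2\beta^4}-\frac{4\pi^2Cd_1}{\beta^3}+\dots
\]
Thus $\overline T_2$ grows only like $1/\beta$ and is integrable in $z$. It can be convolved with the
gluon distribution as an ordinary function, unlike its counterpart for $F_2$.

In summary, the heavy-quark contribution to $F_L$ is governed near threshold by equally weighted
color-octet $^3P_1$ and $^3P_2$ states. This fixes its soft and Coulomb resummation and all its enhanced
NNLO terms, in the pole and the running-mass schemes. At $O(\alpha_s^4)$ the expansions of $F_2$ and $F_L$
are determined up to the terms $1/\beta$, $L^2$, $L$ and the constant. These results supply the threshold
input for approximate Wilson coefficients of the type constructed in Refs.~\cite{KLMV,BBL}. Their effect
on the gluon distribution, on $m_c$ and on $\alpha_s$ has to be found in a fit.

\begin{footnotesize}
\begin{thebibliography}{99}
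\bibitem{ABM11} S.~Alekhin, J.~Bl\"umlein and S.~Moch, arXiv:1208.1444; Phys. Rev. D86 (2012) 054009.
\bibitem{ABMP16} S.~Alekhin, J.~Bl\"umlein, S.~Moch and R.~Pla\v{c}akyt\.e, arXiv:1701.05838.
\bibitem{AM} S.~Alekhin and S.~Moch, Phys. Lett. B699 (2011) 345.
\bibitem{LRSN} E.~Laenen, S.~Riemersma, J.~Smith and W.L.~van Neerven, Nucl. Phys. B392 (1993) 162.
\bibitem{HS} F.~Hekhorn and M.~Stratmann, arXiv:1805.09026.
\bibitem{Ablinger} J.~Ablinger et al., arXiv:2602.10334.
\bibitem{KLMV} H.~Kawamura, N.A.~Lo Presti, S.~Moch and A.~Vogt, arXiv:1205.5727.
\bibitem{LM} E.~Laenen and S.~Moch, Phys. Rev. D59 (1999) 034027.
\bibitem{BBL} A.~Barontini, M.~Bonvini and N.~Laurenti, arXiv:2606.25498.
\bibitem{BFS} M.~Beneke, P.~Falgari and C.~Schwinn, arXiv:1007.5414.
\bibitem{FSW} P.~Falgari, C.~Schwinn and C.~Wever, arXiv:1202.2260.
\bibitem{PS} J.~Piclum and C.~Schwinn, arXiv:1801.05788.
\bibitem{JP} R.~Jost and A.~Pais, Phys. Rev. 82 (1951) 840.
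\bibitem{CKS} K.G.~Chetyrkin, J.H.~K\"uhn and M.~Steinhauser, Nucl. Phys. B505 (1997) 40.
\bibitem{BPR} M.~Beneke, J.~Piclum and T.~Rauh, arXiv:1312.4792.
\bibitem{BRF} M.~Beneke and P.~Ruiz-Femen\'ia, arXiv:1606.02434.
\bibitem{BPSW} M.~Beneke, J.~Piclum, C.~Schwinn and C.~Wever, arXiv:1607.07574.
\bibitem{HRF} A.H.~Hoang and P.~Ruiz-Femen\'ia, Phys. Rev. D74 (2006) 114016.
\bibitem{Ozcelik} M.A.~Ozcelik, arXiv:2501.04188.
\bibitem{BCFMS} M.~Beneke, M.~Czakon, P.~Falgari, A.~Mitov and C.~Schwinn, arXiv:0911.5166.
\bibitem{GBGS} N.~Gray, D.J.~Broadhurst, W.~Grafe and K.~Schilcher, Z. Phys. C48 (1990) 673.
\end{thebibliography}
\end{footnotesize}

\end{document}
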